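\documentclass[11pt,reqno]{amsproc}

\title[A short proof of pinch off in Hele-Shaw]{A short proof of pinch off in a Hele-Shaw model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black, urlcolor=blue]{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\p}{\partial}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A thin neck of fluid in a Hele-Shaw cell, drained by a pressure $P>0$, is modeled by
\[
\p_t h+\p_x(h\,\p_x^3h)=0,\qquad h(\pm1,t)=1,\qquad \p_x^2h(\pm1,t)=P.
\]
Constantin, Elgindi, Nguyen and Vicol showed that the steady neck is asymptotically stable when $P<2$, and that every positive solution pinches off, in finite or infinite time, when $P\ge2$. We give a short, self-contained proof of their theorem, including the construction of the solution. The Cauchy theory follows from one differential inequality for the energy dissipation, which holds for Galerkin approximations. The long time behavior follows from a bound on the curvature in terms of the dissipation. The argument also shows that global solutions converge to the pinched steady state strongly in $H^1$ as $t\to\infty$.
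\end{abstract}

\maketitle

\section{Introduction}

A thread of viscous fluid confined between two plates may thin out and break. In the lubrication approximation of \cite{CDGKSZ93}, its half-width $h$ obeys
\begin{equation}\label{pde}
\p_th+\p_x(h\,\p_x^3h)=0,\qquad x\in I:=(-1,1),\quad t>0,
\end{equation}
with the width and the pressure $P>0$ prescribed at the ends:
\begin{equation}\label{bc}
h(\pm1,t)=1,\qquad \p_x^2h(\pm1,t)=P.
\end{equation}
Breakup in this model was studied by numerical and asymptotic methods in \cite{CDGKSZ93,DGKZ93,BBDK94}, and recently in \cite{DDFBM26}. If the mobility $h$ is replaced by $h^n$, finite time rupture is known to occur for $n<\frac12$ with pressure boundary conditions \cite{BBD95}, and for $0<n<1$ on the torus \cite{HJ26}. For \eqref{pde}--\eqref{bc} itself, Constantin, Elgindi, Nguyen and Vicol \cite{CENV18} proved that pinch off occurs in finite or infinite time whenever $P\ge2$, and that the steady state is stable otherwise. We know of no other proof of their theorem. The purpose of this paper is to give a simpler one, which uses no parabolic theory and no result of \cite{CENV18}.

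The only parabola satisfying \eqref{bc} is
\[
q(x)=1+\frac P2(x^2-1).
\]
It changes sign when $P>2$. The relevant nonnegative steady state is
\begin{equation}\label{hP}
h_P=q\quad\text{if }P\le2,\qquad h_P(x)=\frac P2\,(|x|-x_P)_+^2\quad\text{if }P\ge2,\qquad x_P:=1-\sqrt{2/P}.
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(I)$, and define the energy and the dissipation by
\[
E(h)=\frac12\|\p_x(h-q)\|^2,\qquad D(h)=\int_Ih\,|\p_x^3h|^2\,dx.
\]
When $h(\pm1)=1$, $E(h)$ differs from the usual energy $\int_I(\frac12|\p_xh|^2+Ph)\,dx$ by a constant. We work in the space of \cite{CENV18},
\[
X(T)=\big\{f\in L^\infty(0,T;H^3(I)):\ \p_x^3f\in L^2(0,T;H^2(I))\big\}.
\]
A \emph{solution on $[0,T]$} is a function $h\in X(T)$ with positive infimum that satisfies \eqref{pde}--\eqref{bc} almost everywhere. Since $H^2(I)$ is an algebra, the equation gives $\p_th\in L^2(0,T;H^1)$. Thus $h$ is continuous in time with values in $H^1$, and weakly continuous with values in $H^3$. In particular $h(t)$ is \emph{admissible} for every $t\in[0,T]$, by which we mean that it belongs to $H^3(I)$, is positive on $\overline I$, and satisfies \eqref{bc}.

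\begin{theo}[\bf Existence up to pinch off]\label{Cauchy}
For every admissible $h_0$ there are $T^*\in(0,\infty]$ and a function $h$ which, for each $T<T^*$, is the unique solution on $[0,T]$ with $h(0)=h_0$. The norm $\|h\|_{X(T)}$ is bounded in terms of $P$, $\|h_0\|_{H^3}$ and $\inf_{I\times[0,T]}h$ alone. If $T^*<\infty$, then
\begin{equation}\label{pinch}
\min_{\overline I}h(\cdot,t)\le C\,(T^*-t)^{1/8},\qquad 0\le t<T^*,
\end{equation}
where $C$ depends only on $P$ and $\|h_0\|_{H^1}$.
\end{theo}

Taking $t=0$ in \eqref{pinch} gives a lower bound for the time of existence.

\begin{theo}[\bf Relaxation]\label{relax}
Let $h_n\in H^3(I)$ be nonnegative, uniformly bounded functions that satisfy \eqref{bc}, and suppose that $D(h_n)\to0$. Then $h_n\to h_P$ in $H^2(I)$, and in $H^3(J)$ for every compact interval $J\subset\{x\in\overline I:h_P(x)>0\}$.
\end{theo}

The main result contains \cite[Theorem 1.7]{CENV18}.

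\begin{theo}[\bf Stability and pinch off]\label{main}
Let $h_0$ be admissible, and let $h$ and $T^*$ be given by Theorem \ref{Cauchy}.

\noindent{\bf Part 1.} Let $0<P<2$ and $c=(2-P)/4$. If $\|h_0-h_P\|_{H^1}\le c$, then $T^*=\infty$, $h\ge c$ on $I\times\Rr^+$, and
\[
\|h(t)-h_P\|_{H^1}\le\sqrt2\,e^{-ct}\,\|h_0-h_P\|_{H^1}\qquad\text{for all }t\ge0.
\]
In addition, $\|h(t)-h_P\|_{H^3}\to0$ as $t\to\infty$.

\noindent{\bf Part 2.} Let $P\ge2$. Then $\min_{\overline I}h(\cdot,t)\to0$ as $t\to T^*$. If $T^*=\infty$, then $h(t)\to h_P$ in $H^1(I)$ as $t\to\infty$, and there are times $t_n\to\infty$ such that $h(t_n)\to h_P$ in $H^2(I)$ and in $H^3_{loc}(\{h_P>0\})$.
\end{theo}

For $P\ge2$, the convergence on all of $I$ stated in \cite[Theorems 1.6 and 1.7]{CENV18} is weak $H^1$ convergence along a sequence, so the conclusions above are somewhat stronger. As in that paper, we do not decide whether $T^*$ is finite.

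\begin{rema}[\bf What is simplified]
In \cite{CENV18} the solution is built in three layers, each with its own passage to the limit: a linear theory with rough coefficients, a Picard iteration for a regularized equation, and a bootstrap that removes the regularization. Estimates in $H^1$, $H^2$ and $H^3$ are derived for the linear problem and again for the nonlinear one. We replace all of this by the inequality
\[
\frac{d}{dt}D+\|\p_x\p_th\|^2\le\frac{D^2}{4m^2}\qquad\text{while }h\ge m.
\]
It needs no intermediate estimate, because $D$ is integrable in time, and it holds for Galerkin approximations. The same inequality gives the $H^3$ convergence in Part 1.

The relaxation argument of \cite{CENV18} starts from an $H^1$ bound. It therefore has to exclude limits with corners by a separate contradiction argument, which is followed by a case analysis in $P$. Here two integrations by parts give an $H^2$ bound (Lemma \ref{curv}). The limits are then $C^1$ and are identified in a few lines.
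\end{rema}

\begin{rema}[\bf What is borrowed]
From \cite{CENV18} we keep the subtraction of $q$, the $H^1$ estimates for uniqueness and exponential decay, the use of the flux to recover $\p_x^5h$, the observation that limits are piecewise quadratic, and the expansion of the energy about $h_P$. The identity for $dD/dt$ behind the inequality above is also stated there, as a conclusion of the Cauchy theory. Galerkin approximation with a truncated mobility is standard, see \cite{EG96}. The H\"older estimate behind \eqref{pinch} is that of Bernis and Friedman \cite{BF90}. Lemma \ref{curv} is in the spirit of Bernis's inequalities \cite{Bernis96}. It combines the integration by parts in the entropy estimate of \cite{BF90} with a version, adapted to \eqref{bc}, of the square root estimate of Lions and Villani \cite{LV95}. Burchard, Chugunova and Stephens \cite{BCS12}, who credit an argument of Cheung and Chou, treat a film on a cylinder by a similar plan: convergence along a sequence of times to a steady state with zero contact angle, followed by full convergence from the energy.
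\end{rema}

Throughout, primes denote derivatives of functions of $x$ alone.

\section{A nondegenerate problem}

The difference $u=h-q$ takes values in
\[
V=\{v\in H^3(I):\ v(\pm1)=v''(\pm1)=0\}.
\]
The functions $e_j(x)=\sin(\lambda_j(x+1))$, with $\lambda_j=j\pi/2$ and $j\ge1$, belong to $V$ and form an orthonormal basis of $L^2(I)$. Let $V_N$ be the span of $e_1,\dots,e_N$, and $\Pi_N$ the orthogonal projection onto it. For $v\in V$, integration by parts and Parseval's identity for sine and cosine series give $\|\p_x^kv\|^2=\sum_j\lambda_j^{2k}(v,e_j)^2$ for $0\le k\le3$. Hence $\Pi_N$ does not increase any of these norms, and $\Pi_Nv\to v$ in $H^3$. We also have
\begin{equation}\label{poincare}
\|v\|\le\|v'\|\le\|v''\|\le\|v'''\|\quad(v\in V),\qquad \|v\|_{L^\infty}\le\|v'\|\quad(v\in H^1_0(I)),
\end{equation}
because $\lambda_j>1$ and each point of $I$ is within distance $1$ of an endpoint.

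\begin{prop}[\bf Global solutions with truncated mobility]\label{nd}
Let $0<m\le1$ and $u_0\in V$. There is a continuous function $u$ on $\overline I\times[0,\infty)$, with $u(t)\in V$ for all $t$ and $u(0)=u_0$, which solves
\begin{equation}\label{pde:nd}
\p_tu+\p_x(g\,\p_x^3u)=0,\qquad g=\max\{q+u,m\},
\end{equation}
in the sense of distributions. For some $M$ depending only on $m$ and $\|u_0\|_{H^3}$, it satisfies
\begin{equation}\label{bound:nd}
\sup_{t\ge0}\,(1+t)\|u(t)\|_{H^3}^2\le M,\qquad \int_0^\infty\big(\|\p_x^3u\|^2+\|\p_tu\|_{H^1}^2\big)\,dt\le M.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} (Approximation) Define $u^N(t)\in V_N$ by $u^N(0)=\Pi_Nu_0$ and
\begin{equation}\label{galerkin}
\int_I\p_tu^N\,\psi\,dx=\int_Ig^N\,\p_x^3u^N\,\psi'\,dx\quad\text{for all }\psi\in V_N,\qquad g^N=\max\{q+u^N,m\}.
\end{equation}
This is an ordinary differential equation in $V_N$ with a locally Lipschitz right side. For $\phi\in V_N$ we may take $\psi=-\phi''$, and we obtain
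\begin{equation}\label{test:N}
\int_I\p_x\p_tu^N\,\phi'\,dx+\int_Ig^N\,\p_x^3u^N\,\phi'''\,dx=0.
\end{equation}

{\bf Step 2.} (Two test functions) Put $D_N=\int_Ig^N|\p_x^3u^N|^2\,dx$ and $E_0=\frac12\|u_0'\|^2$. The choice $\phi=u^N$ gives $\frac12\frac d{dt}\|\p_xu^N\|^2=-D_N$. Therefore $u^N$ exists for all time, and
\begin{equation}\label{D:L1}
\int_0^\infty D_N\,dt\le E_0.
\end{equation}
The function $g^N$ is locally Lipschitz, and $|\p_tg^N|\le|\p_tu^N|\le\|\p_x\p_tu^N\|$ almost everywhere, by \eqref{poincare}. The choice $\phi=\p_tu^N$ thus gives, for almost every $t$,
\[
\frac d{dt}D_N+2\|\p_x\p_tu^N\|^2=\int_I\p_tg^N\,|\p_x^3u^N|^2\,dx\le\|\p_x\p_tu^N\|\,\frac{D_N}m\le\|\p_x\p_tu^N\|^2+\frac{D_N^2}{4m^2}.
\]
We apply Gr\"onwall's lemma with the coefficient $D_N/(4m^2)$, which is integrable by \eqref{D:L1}. With $K=\exp(E_0/(4m^2))$ the result is
\begin{equation}\label{key}
D_N(t)+\int_s^t\|\p_x\p_tu^N\|^2\,d\tau\le K\,D_N(s),\qquad 0\le s\le t.
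\end{equation}
We use \eqref{key} in two ways. Taking $s=0$ bounds its left side for all $t$, since $q\le1$ and $m\le1$ imply $D_N(0)\le(1+\|u_0'\|)\|u_0'''\|^2$. Integrating over $s\in[0,t]$ gives $tD_N(t)\le KE_0$. As $D_N\ge m\|\p_x^3u^N\|^2$, these bounds, together with \eqref{poincare} and \eqref{D:L1}, show that $u^N$ satisfies \eqref{bound:nd} uniformly in $N$.

{\bf Step 3.} (The limit) By \eqref{bound:nd}, the functions $u^N$ are bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, uniformly in $N$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\overline I\times[0,\infty)$ to a function $u$ with $u(0)=u_0$. Then $g^N\to g$ locally uniformly. The uniform bounds imply that $u^N(t)\rightharpoonup u(t)$ in $V$ for each $t$, that $\p_tu^N\rightharpoonup\p_tu$ in $L^2(\Rr^+;H^1_0)$, and that $u$ satisfies \eqref{bound:nd}. Integrating \eqref{galerkin} in time and using dominated convergence, we find
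\[
\int_I(u(t)-u_0)\,e_j\,dx=\int_0^t\!\!\int_Ig\,\p_x^3u\,e_j'\,dx\,ds\qquad\text{for all }j\ge1,\ t\ge0.
\]
The span of the $e_j$ is dense in $H^1_0(I)$, so \eqref{pde:nd} holds.
\end{proof}

\section{Proof of Theorem \ref{Cauchy}}\label{sec:Cauchy}

{\bf Step 1.} (Energy and uniqueness) Let $h$ be a solution on $[0,T]$, and put $u=h-q$, $u_0=h_0-q$. Then $\p_th\in L^2(0,T;H^1_0)$. Multiplying \eqref{pde} by $-\phi''$ and integrating by parts, we get, for almost every $t$,
\begin{equation}\label{test}
\int_I\p_x\p_th\,\phi'\,dx+\int_Ih\,\p_x^3h\,\phi'''\,dx=0\qquad\text{for all }\phi\in V.
\end{equation}
The choice $\phi=u$ yields
\begin{equation}\label{energy}
\frac d{dt}E(h)=-D(h),
\end{equation}
and consequently
\begin{equation}\label{basic}
\|u(t)\|_{L^\infty}\le\|\p_xu(t)\|\le\|u_0'\|,\qquad\int_0^TD(h)\,dt\le E(h_0).
\end{equation}
Now let $h_1,h_2\ge m>0$ be two solutions with the same datum, and let $v=h_1-h_2$. Subtracting the two identities \eqref{test} with $\phi=v$, and using \eqref{poincare} and Young's inequality, we obtain
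\[
\frac12\frac d{dt}\|\p_xv\|^2=-\int_Ih_1|\p_x^3v|^2\,dx-\int_Iv\,\p_x^3h_2\,\p_x^3v\,dx\le\frac{\|\p_x^3h_2\|^2}{4m}\,\|\p_xv\|^2.
\]
Hence $v=0$ by Gr\"onwall's lemma.

{\bf Step 2.} (Existence) For $0<m<\min h_0$, let $u^{(m)}$ be given by Proposition \ref{nd} with $u_0=h_0-q$, and put $h^{(m)}=q+u^{(m)}$. Let $T_m>0$ be the first time at which $\min_xh^{(m)}=m$, with $T_m=\infty$ if there is none. Up to that time the truncation is inactive, so $h^{(m)}$ satisfies \eqref{pde}--\eqref{bc}.

Let $T\le T_m$ be finite. By \eqref{bound:nd}, the flux $w=h^{(m)}\p_x^3h^{(m)}$ lies in $L^2(0,T;L^2)$, and $\p_xw=-\p_th^{(m)}$ lies in $L^2(0,T;H^1)$. Also $1/h^{(m)}\in L^\infty(0,T;H^2)$. Since $H^2(I)$ is an algebra,
\[
\p_x^3h^{(m)}=w/h^{(m)}\in L^2(0,T;H^2).
\]
Thus $h^{(m)}$ is a solution on $[0,T]$, and its $X(T)$ norm is bounded in terms of $P$, $m$ and $\|h_0\|_{H^3}$.

By Step 1, any two of these solutions agree on their common time interval. It follows that $T_m$ increases as $m$ decreases, strictly so while it is finite, and that the $h^{(m)}$ define a single function $h$ on $[0,T^*)$, where $T^*=\lim_{m\to0}T_m$. If $T<T^*$ and $m=\frac12\inf_{I\times[0,T]}h$, then $T<T_m$. This gives the stated bound on $\|h\|_{X(T)}$.

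{\bf Step 3.} (Pinch off at a finite $T^*$) If $T^*<\infty$, then every $T_m$ is finite and $\min_xh(\cdot,T_m)=m$. Fix $t<T^*$, take $m$ so small that $T_m>t$, and let $f=h(T_m)-h(t)\in H^1_0(I)$. By \eqref{pde}, the Cauchy--Schwarz inequality and \eqref{basic},
\[
\|f\|^2=\int_t^{T_m}\!\!\int_Ih\,\p_x^3h\,f'\,dx\,ds\le\|f'\|\,(\sup h)^{1/2}\int_t^{T_m}D(h)^{1/2}\,ds\le C(T^*-t)^{1/2},
\]
where $C$ depends only on $\|u_0'\|$. Since $\|f\|_{L^\infty}^2\le2\|f\|\,\|f'\|$, we conclude that $\min_xh(\cdot,t)\le m+C(T^*-t)^{1/8}$, with another such constant. Letting $m\to0$ proves \eqref{pinch}.\qed

\section{Proof of Theorem \ref{relax}}

\begin{lemm}[\bf Dissipation controls curvature]\label{curv}
Every admissible $f$ satisfies
\[
\Big(\int_If''\,(f''-P)\,dx\Big)^2\le3\sqrt2\,\|f-1\|_{L^\infty}\,\|f''\|\,D(f).
\]
\end{lemm}

\begin{proof}
Let $r=(f')^2/f$. The function $(1/f-1)(f')^3$ vanishes at $\pm1$, and its derivative is $-r^2+3(1-f)\,r f''$. Hence $\|r\|^2=3\int_I(1-f)\,rf''\,dx$, which gives
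\[
\|r\|\le3\|f-1\|_{L^\infty}\|f''\|.
\]
Since $f''-P$ also vanishes at $\pm1$,
\[
\Big(\int_If''(f''-P)\,dx\Big)^2=\Big(\int_If'f'''\,dx\Big)^2\le D(f)\int_Ir\,dx\le\sqrt2\,D(f)\,\|r\|.\qedhere
\]
\end{proof}

{\bf Step 1.} (Compactness) We may assume that each $h_n$ is positive. Indeed, $e_1\in V$ is positive in $I$ and $D$ is continuous on $H^3$, so we can replace $h_n$ by $h_n+\eta_ne_1$ with $\eta_n>0$ tending to zero fast enough. Lemma \ref{curv} then gives
\begin{equation}\label{H2}
\Big|\,\|h_n''\|^2-P\int_Ih_n''\,dx\,\Big|\le C\,D(h_n)^{1/2}\,\|h_n''\|^{1/2}.
\end{equation}
As $\int_Ih_n''\,dx\le\sqrt2\,\|h_n''\|$, the sequence $(h_n)$ is bounded in $H^2(I)$. It is enough to show that every subsequence has a further subsequence converging to $h_P$ as claimed. We may therefore assume that $h_n\to k$ weakly in $H^2(I)$ and strongly in $C^1(\overline I)$, where $k\ge0$ and $k(\pm1)=1$.

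Let $\Omega=\{x\in\overline I:k(x)>0\}$, and let $J\subset\Omega$ be a compact interval. The $h_n$ have a common positive lower bound on $J$, so $\|h_n'''\|_{L^2(J)}\to0$. Since $\|f\|_{L^2(J)}+\|f'''\|_{L^2(J)}$ is an equivalent norm on $H^3(J)$, we get $h_n\to k$ in $H^3(J)\subset C^2(J)$, and $k'''=0$ on $J$. Thus $k$ is a polynomial of degree at most two on each component of $\Omega$. Because $\Omega$ contains a neighborhood of $\pm1$ in $\overline I$, we also have $k''(\pm1)=P$.

{\bf Step 2.} (The limit is $h_P$) If $k$ has no zero, then $k=q$ by the boundary conditions. In this case $q(0)>0$, so $P<2$ and $k=h_P$.

If $k$ has a zero, then every component of $\Omega$ has an endpoint $a\in I$ with $k(a)=0$. This is an interior minimum of a $C^1$ function, so $k'(a)=0$, and $k=b(x-a)^2$ on the component, with $b>0$. The other endpoint is then not a zero of $k$, so it is $1$ or $-1$. The boundary conditions there force $b=P/2$, and $a=x_P$ or $a=-x_P$ respectively. Hence $\Omega$ has exactly two components, $[-1,-x_P)$ and $(x_P,1]$. They are disjoint, so $x_P\ge0$. Thus $P\ge2$, and again $k=h_P$.

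{\bf Step 3.} (Strong convergence) The function $h_P''$ takes only the values $0$ and $P$. By \eqref{H2} and weak convergence,
\[
\lim_{n\to\infty}\|h_n''\|^2=P\int_Ih_P''\,dx=\|h_P''\|^2,
\]
so the convergence in $H^2(I)$ is strong.\qed

\section{Proof of Theorem \ref{main}}

{\bf Part 1.} Here $h_P=q\ge2c$ and $u=h-h_P$. By \eqref{basic}, $\|u(t)\|_{L^\infty}\le c$, so $h\ge c$ on $I\times[0,T^*)$. In view of \eqref{pinch}, $T^*=\infty$. From \eqref{energy} and \eqref{poincare},
\[
\frac12\frac d{dt}\|\p_xu\|^2\le-c\,\|\p_x^3u\|^2\le-c\,\|\p_xu\|^2,
\]
and therefore $\|u(t)\|_{H^1}\le\sqrt2\,\|\p_xu(t)\|\le\sqrt2\,e^{-ct}\|u_0\|_{H^1}$. Finally, for $m=c/2$ we have $T_m=\infty$ and $u=u^{(m)}$, in the notation of Section \ref{sec:Cauchy}. Hence \eqref{bound:nd} gives $\|u(t)\|_{H^3}^2\le M/(1+t)\to0$.

{\bf Part 2.} If $T^*<\infty$, the claim follows from \eqref{pinch}. Suppose that $T^*=\infty$. By \eqref{basic}, $h$ is bounded and $D(h(t_n))\to0$ for some $t_n\to\infty$. Theorem \ref{relax} gives $h(t_n)\to h_P$ in $H^2(I)$ and in $H^3_{loc}(\{h_P>0\})$. In particular $E(h(t_n))\to E(h_P)$, and since the energy is nonincreasing, $E(h(t))\to E(h_P)$ as $t\to\infty$. Expanding the square and integrating the cross term by parts, we find
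\[
E(h)-E(h_P)-\frac12\|\p_x(h-h_P)\|^2=\int_I(P-h_P'')(h-h_P)\,dx=P\int_{-x_P}^{x_P}h\,dx\ge0.
\]
It follows that $h(t)\to h_P$ in $H^1(I)$, and hence uniformly. Since $h_P(0)=0$, the minimum of $h(\cdot,t)$ tends to zero.\qed

\end{document}
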